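\documentclass[a4paper]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\quo}{\trianglelefteq}
\newcommand{\mix}{\mathrel{\trianglelefteq\!\sqsubseteq}}
\newcommand{\rel}{\mathrel{\triangleleft}}
\newcommand{\simu}{\preccurlyeq}
\newcommand{\bulk}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\code}{\operatorname{code}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{openpb}{Open Problem}
\newproof{pf}{Proof}

\begin{document}

\begin{frontmatter}
\title{Bulking: Limits of Enumerable Families and Universal Induced Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the injective, surjective and mixed simulation quasi-orders on one-dimensional cellular automata. Delorme, Mazoyer, Ollinger and Theyssier proved that, for mixed simulation, the Cartesian powers of a non-universal automaton have a non-universal upper bound. We extend this to every recursively enumerable family of non-universal automata, for both injective and mixed simulation, and show that the statement fails for surjective simulation even for Cartesian powers. We then prove that, in each of the three quasi-orders, every countable partial order embeds above every non-universal automaton. This answers their questions on long chains and dense chains.
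\end{abstract}
\end{frontmatter}

\section{Introduction}

Bulking compares cellular automata (CA) up to a change of scale in space and time \cite{MR,bulk1}. In \cite{bulk2}, Delorme, Mazoyer, Ollinger and Theyssier study three quasi-orders of this kind: injective simulation $\simu_i$, surjective simulation $\simu_s$ and mixed simulation $\simu_m$. Their limit product theorem \cite[Theorem~6.3]{bulk2} associates with each CA $A$ a CA $A_\infty$ which $\simu_m$-simulates all Cartesian powers of $A$, and which is $\simu_m$-universal only if $A$ is. They deduce an alternative for $\simu_m$: either there is a chain of length $\omega\times\omega$, or each non-universal CA lies below a non-universal CA equivalent to its own Cartesian square. They ask how long chains can be, and whether one of the three quasi-orders has a dense chain \cite[Open Problem~8]{bulk2}.

We determine how far the limit product theorem extends, and which orders are induced.
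\begin{itemize}
\item For $\simu_i$ and for $\simu_m$, every recursively enumerable (r.e.) family of non-universal CA has a non-universal upper bound $L$, which can be chosen equivalent to $L\times L$ (Theorem~\ref{thm:limit}). This characterizes the sets having a non-universal upper bound.
\item For $\simu_s$ there is no limit product: the Cartesian powers of addition modulo~$6$ have no upper bound (Theorem~\ref{thm:nolimit}).
\item In each of the three quasi-orders, every countable partial order embeds above every non-universal CA (Theorem~\ref{thm:main}). Thus dense chains exist, every countable ordinal occurs, and both branches of the alternative hold.
\item Every r.e.\ quasi-order embeds computably in the three quasi-orders at once (Theorem~\ref{thm:re}).
\end{itemize}

Other work on these orders has produced obstructions to simulation \cite{GMRT,NT,HK} and universal objects for subclasses. The closest to ours is that of Boyer and Theyssier \cite{BT}, who construct a CA simulating surjectively every CA with a persistent state. We borrow their idea of reading malformed blocks as the persistent state, as well as the self-checking principle of \cite{bulk2}. Our main new tool is a descent theorem: if our limit automaton simulates a certain test automaton, then a member of the family does so \emph{with smaller blocks}. Because of this strict decrease, a family may refer to its own limit without creating universality.

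Self-referential simulation goes back to G\'acs \cite{Gacs} and to fixed-point tile sets \cite{DRS}. Our diagonal arguments are of the kind used for universal r.e.\ preorders \cite{MS,AS}. For $\simu_s$ we also compare the spreading of perturbations in additive CA, as Nesme and Theyssier do \cite{NT}, and we use a counting form of the randomization phenomenon for such CA \cite{PY,ST}.

\paragraph{Overview of the paper}
Section~\ref{sec:cost} attaches a numerical cost to universality. Section~\ref{sec:lim} builds the limit automaton and proves the descent theorem, and Section~\ref{sec:top} derives the upper bounds. Section~\ref{sec:add} contains the facts on additive CA needed for surjective simulation. Induced orders are treated in Section~\ref{sec:io}.

\subsection{Definitions}

All CA are one-dimensional and given by finite tables. A CA $A$ has state set $S_A$ and global map $G_A$. We write $\overline a$ for the uniform configuration in state $a$, and $\sigma_s(x)_z=x_{z-s}$. A state is \emph{persistent} if a cell in that state never changes. A \emph{walled} CA is a CA of radius~$1$ with a distinguished persistent state $\#$, the \emph{wall}. Products of walled CA are walled.

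A \emph{morphism} from $A$ to $B$ is a map $S_A\to S_B$ whose cellwise extension intertwines $G_A$ and $G_B$. We write $A\sub B$ if there is an injective morphism $A\to B$, $A\quo B$ if there is a surjective morphism $B\to A$, and $A\mix B$ if $A\quo D\sub B$ for some $D$.

A \emph{transform} is a tuple $\alpha=\langle m,\tau,t,s\rangle$ with $m,t\ge1$, $\tau=\pm1$ and $s\in\ZZ$. Its \emph{width} is $m$. The CA $\bulk A\alpha$ has state set $S_A^m$ and global map
\[b\circ\sigma_s\circ G_A^t\circ b^{-1},\qquad\text{where } b(x)_z=x_{[\tau mz,\,\tau mz+m)}.\]
Changing the sign of $\tau$ gives the mirror image. We abbreviate $\langle m,1,t,0\rangle$ to $\langle m,t\rangle$, put $A^t=\bulk A{1,t}$, and denote Cartesian powers by $A^{\times n}$. Transforms commute with products and preserve $\sub$, $\quo$ and $\mix$. Up to isomorphism,
\begin{equation}\label{eq:comp}
\bulk{\bigl(\bulk A{m,\tau,t,s}\bigr)}{m',\tau',t',s'}=\bulk A{mm',\,\tau\tau',\,tt',\,st'+\tau ms'}.
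\end{equation}
We write $A\simu_iB$ if $\bulk A\alpha\sub\bulk B\beta$ for some $\alpha,\beta$. The relations $\simu_s$ and $\simu_m$ are defined in the same way from $\quo$ and $\mix$. All three are r.e., since the local relations are decidable. A CA is \emph{$\simu$-universal} if it is above every CA for $\simu$.

We use the following facts from \cite[Theorems~2.1--2.3 and~5.1]{bulk2}. The three local relations and the three simulations are transitive, and $A\simu A\times B$ for each simulation. There are $\simu_i$-universal CA. If $B$ is $\simu_i$-universal (resp.\ $\simu_m$-universal), then every $A$ satisfies $A\sub\bulk B\beta$ (resp.\ $A\mix\bulk B\beta$) for some $\beta$.

\section{The Cost of Universality}
\label{sec:cost}

In Sections~\ref{sec:cost} to~\ref{sec:top}, the pair $(\rel,\simu)$ is either $(\sub,\simu_i)$ or $(\mix,\simu_m)$, and ``universal'' means $\simu$-universal. The constructions do not depend on this choice.

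\subsection{Cartesian Products}

Fix a $\simu_i$-universal CA $U$ with two states which fixes $\overline0$ and $\overline1$. To obtain one, take a $\simu_i$-universal CA of radius~$1$ on $\{1,\dots,n\}$ and encode the state $a$ by $110^a10^{n+1-a}$. A cell follows the encoded rule if its neighborhood of radius $3(n+4)$ occurs in a concatenation of codewords, and is unchanged otherwise.

Let $V=U\times\sigma_1\times\sigma_{-1}$, with binary translations. Fix a transform $\gamma$ with $V\sub\bulk U\gamma$ and call its width $k_0$. For every $t\geq1$,
\begin{equation}\label{eq:UV}
U^t\sub V^t\sub\bulk{(U^t)}\gamma .
\end{equation}

\begin{defn}
The \emph{cost} $\mu(B)$ is the least width of a transform $\beta$ such that $U^t\rel\bulk B\beta$ for some $t\ge1$. It is $\infty$ if there is no such transform.
\end{defn}

Thus $B$ is universal exactly when $\mu(B)<\infty$. The next two lemmas adapt \cite[Theorem~4.1]{bulk2} so as to keep track of widths.

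\begin{lm}\label{lm:split}
Let $W$ be a two-state CA fixing both uniform configurations, $D$ a sub-automaton of $B\times C$, and $\pi:D\to W$ a morphism. If $\pi$ separates two states with the same $C$-component, then $W^t\mix B^t$ for some $t\geq1$.
\end{lm}
\begin{pf}
Let $\pi(b,c)\ne\pi(b',c)$. Choose $t$ so that $G_C^t(\overline c)=\overline{d}$ is fixed by $G_C^t$. The states $a$ with $(a,d)\in S_D$ form a sub-automaton of $B^t$, and $a\mapsto\pi(a,d)$ is a morphism from it to $W^t$. This morphism is onto, because $\pi$ is constant along the orbits of $\overline{(b,c)}$ and of $\overline{(b',c)}$.\qed
\end{pf}

\begin{lm}\label{lm:prod}
We have $\mu(B\times C)\ge\min(\mu(B),\mu(C))$. In particular, a universal finite product has a universal component.
\end{lm}
\begin{pf}
Let $\pi$ be a surjective morphism from $D\sub\bulk B\beta\times\bulk C\beta$ to $U^t$. In the injective case $D$ has two states, so one of the two projections is injective on $D$ and we are done. In the mixed case, either Lemma~\ref{lm:split} applies, or $\pi$ factors through the projection of $D$ to $\bulk C\beta$, which gives $U^t\mix\bulk C\beta$. The width is unchanged in all cases.\qed
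\end{pf}

\begin{lm}\label{lm:cancel}
If $C\times H\quo C\times H'$ and $H$ is $\simu_m$-universal, then so is $H'$.
\end{lm}
\begin{pf}
After applying one transform to all three CA, we may assume $U\mix H$. Replacing one component at a time gives $C\times H^{\times n}\quo C\times H'^{\times n}$ for all $n$. Hence some $D\sub C\times H'^{\times n}$ has a surjective morphism to $U^{\times n}$. If $2^n>|S_C|$, one coordinate of this morphism separates two states with the same $C$-component. By Lemma~\ref{lm:split}, $H'^{\times n}$ is $\simu_m$-universal, and Lemma~\ref{lm:prod} concludes.\qed
\end{pf}

\subsection{Probes}

A \emph{probe} is a CA which fixes all its uniform configurations and has among its quotients two binary translations with different vectors. The $V^t$ and their mirror images are probes. The \emph{support} of a sub-automaton $D$ of $\bulk B{m,1,T,s}$ is the set of configurations $x$ of $B$ all of whose blocks $x_{[mz,mz+m)}$ belong to $S_D$.

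\begin{lm}\label{lm:probe}
Let $D\sub\bulk B{m,1,T,s}$ have a probe as a quotient, and let $X$ be its support. After exchanging left and right if necessary, the following holds. For all $x\in X$ and $n\in\NN$, there are $y\in X$ and $u\ge0$ such that $x$ and $y$ agree on $[-n,\infty)$, while $G_B^u(x)$ and $G_B^u(y)$ differ somewhere on $[n,\infty)$.
\end{lm}
\begin{pf}
One of the two quotients $\sigma_v$ satisfies $mv\ne s$, say $mv>s$. Obtain $y$ from $x$ by changing a block of very negative index $j$ so that its image in this quotient changes. At time $kT$ the two orbits differ in the interval $mj+k(mv-s)+[0,m)$, for every $k$.\qed
\end{pf}

Call a configuration $x$ \emph{screened} if, for some $n$, every configuration equal to $x$ on $[-n,\infty)$ has the same evolution as $x$ on $[n,\infty)$. In Lemma~\ref{lm:probe}, no $x\in X$ is screened. Since information travels at finite speed, a configuration is screened as soon as one of its iterates is. In a walled CA, any configuration containing a wall is screened.

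Given any CA $A$, pack its cells to get radius~$1$, and add a new state $\#$ which is adopted by every cell that sees it. Call the resulting walled CA $A^+$.

\begin{lm}\label{lm:plus}
We have $A\simu_iA^+$, and $A^+$ is universal only if $A$ is.
\end{lm}
\begin{pf}
The first claim is clear. If $A^+$ is universal, then $V\rel\bulk{(A^+)}\beta$ for some $\beta$. By Lemma~\ref{lm:probe}, applied to $V$ or its mirror image, the support contains no wall. So $V\simu A$.\qed
\end{pf}

\section{The Limit Automaton}
\label{sec:lim}

From an arbitrary program $e$ we compute a walled CA $L=\Lim(e)$. If $e$ outputs a walled CA on input $n$, we call it the \emph{member} $E_n$ of $L$. Other outputs are ignored, and $e$ may diverge.

Let $\ell\geq1$ have $2$-adic valuation $n$. Put $B_\ell=E_n$ if $e$ prints the table of $E_n$ within $\ell$ steps, and let $B_\ell$ be the one-state CA otherwise. Then $B_\ell$ has at most $\ell$ states, and we number those other than $\#$ from~$1$. Let $\code(\#)=0^\ell$, and let $\code(a)\in\{0,1\}^\ell$ have a single~$1$, in position $a$.

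The CA $L$ will imitate $B_\ell$ on rows of segments of length $\ell$. The difficulty is that a simulation may start in the middle of a computation, from meaningless work tapes. For this reason each result is computed twice, once to write it and once to check it, under the control of an independent clock.

\subsection{Segments and Clocks}

A state of $L$ other than the wall has five layers. The Turing machine $M$ and the integer $h>k_0$ are specified in Section~\ref{sec:stages}.
\begin{description}
\item[Frame layer.] An orientation $\pm$ and a place in $\{0,\dots,h,\infty\}$.
\item[Head layer.] An arrow $\leftarrow$ or $\rightarrow$, or a head with a finite memory. This memory includes a direction (outward or returning), a flag, a stage index in $\ZZ/4\ZZ$, a displayed bit, an error bit and the control state of $M$.
\item[Clock layer.] One bit.
\item[Register layer.] Two bits.
\item[Work layer.] A tape symbol of $M$, possibly marked as scanned, and a link bit.
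\end{description}

A \emph{segment} is a word of $\ell\ge h+2$ non-wall states with a common orientation, exactly one head, all arrows pointing to this head, and places
\[0,1,\dots,h-1,h,\dots,h,\infty.\]
These places are read from left to right for orientation $+$, and from right to left for orientation $-$. The cells of place $0$ and $\infty$ are the \emph{end cells}, called \emph{home} and \emph{far}. Read from home, the clock bits form a counter in $\ZZ/2^\ell\ZZ$ and the register bits form two words $R_0,R_1\in\{0,1\}^\ell$. The \emph{value} of a register is $a$ if it equals $\code(a)$ and the error bit is $0$. In all other cases the value is $\#$.

The frame of a cell tells which of its neighbors should lie in the same segment. These are its \emph{inner} neighbors; an end cell has one inner and one \emph{outer} neighbor. A non-wall cell is \emph{sound} if it forms with each inner neighbor a two-letter word occurring in some segment. A word with the frame of a segment is a segment if and only if all its cells are sound. The \emph{face} of a cell tells whether it is a wall, gives its frame, and tells whether it carries a head. If it does, the face also gives the direction, flag, stage index and displayed bit.

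The rule of $L$ has radius~$1$ and obeys the following, whatever the contents of the work layer and of the control state of $M$.
\begin{enumerate}
\item[(R1)] Walls persist, unsound cells become walls, and sound cells keep their frame. A sound cell reads only itself, its inner neighbors and the face of its outer neighbor. Heads are never created and pass only between inner neighbors. A sound cell which is not an end cell and sees no head is unchanged.
\item[(R2)] The head moves at unit speed from home to the far end, takes one step to turn, comes back, and takes one step to turn. Arrows are updated behind it. This takes $2\ell$ steps and is called a \emph{round}.
\item[(R3)] On each outward trip the head adds $1$ to the counter. If the counter overflows, then at the far turn the stage index is incremented and the flag is raised for the return trip. At all other turns the flag is lowered.
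\item[(R4)] On a return trip with raised flag, the head erases the work tape and restarts $M$. This resets all its memory except the direction, flag, stage index and error bit. On any other return trip it performs at most one step of $M$.
\item[(R5)] Registers are written only on return trips: $R_1$ only with stage index $0$, and $R_0$ only with stage index $2$. The error bit never goes from $1$ to $0$.
\end{enumerate}

\begin{lm}\label{lm:seg}
In every orbit of $L$:
\begin{enumerate}
\item an interval which is a segment at some time is a segment at all times;
\item if a head leaves an end cell and this cell later carries a head again, then it belongs to a segment.
\end{enumerate}
\end{lm}
\begin{pf}
Segments remain segments. Conversely, the cells of a segment were sound one step earlier and had the same frames, so they already formed a segment.

For the second claim, suppose the head leaves a left end cell $z$. Consider a time when $[z,z']$ is a proper prefix of a segment, with the head on $z'$ moving right; initially $z'=z$. One step later, either $[z,z'+1]$ is a prefix of a segment with the head on $z'+1$, or one of $z',z'+1$ is a wall and there is no head from $z$ up to this wall. In the latter case no head ever reaches $z$ again. Nor does one if the prefix grows forever. So the prefix becomes a segment.\qed
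\end{pf}

Number each round of a segment by the pair $(i,v)$ formed by the stage index and the counter during its return trip. This includes a round already in progress at time~$0$. At step $j\in[0,2\ell)$ of round $(i,v)$, the \emph{phase} of the segment is
\[2\ell(2^\ell i+v)+j\pmod{P_\ell},\qquad\text{where } P_\ell=8\ell\,2^\ell .\]
By (R2) and (R3), the phase is determined by the current content of the segment and increases by $1$ at each step. Note that $P_\ell$ does not depend on $e$. The rounds $(i,0),\dots,(i,2^\ell-1)$ form a \emph{stage} of index $i$.

Two adjacent segments are \emph{partners} if they have equal lengths, equal phases and opposite orientations. By Lemma~\ref{lm:seg}, having a partner on a given side does not depend on time.

\subsection{Stages}
\label{sec:stages}

Each stage has a source register, a target register and a result $c$:
\begin{center}
\begin{tabular}{ccccc}
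index & source & target & result $c$ & action\\\hline
0 & $R_0$ & $R_1$ & $f(a_-,a,a_+)$ & write\\
1 & $R_0$ & $R_1$ & $f(a_-,a,a_+)$ & check\\
2 & $R_1$ & $R_0$ & $a$ & write\\
3 & $R_1$ & $R_0$ & $a$ & check
\end{tabular}
\end{center}
Here $f$ is the local rule of $B_\ell$ and $a$ is the value of the source at the start of the stage. The states $a_-$ and $a_+$ are the corresponding values in the left and right partners, a missing partner counting as $\#$. From the restart in round~$0$ of the stage, the segment proceeds as follows.
\begin{description}
\item[Test.] Let $u$ be the time at which the returning head is on a given end cell in round~$0$. With its link bit, this cell verifies that at all times in $[u,u+4\ell)$ its outer neighbor has the opposite orientation and otherwise the same face as itself, displayed bits being ignored. In round~$2$ the head collects the two verdicts and clears the two link bits.
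\item[Exchange.] The machine $M$ displays the $\ell$ bits of the source in turn, or zeros if the error bit is $1$. The schedule depends only on $\ell$, and each bit stays on display for at least one full round. The head reads the face of the outer neighbor whenever it turns, and $M$ stores the bits so received. Outside the exchange, $M$ displays $0$.
\item[Computation.] The machine computes $B_\ell$ and $c$, using $\#$ on any side where the test failed. In a write stage it puts $\code(c)$ in the target. In a check stage it sets the error bit to $1$ if the target differs from $\code(c)$.
\item[Cleaning.] The machine blanks the whole work layer and halts at home. The memory of the head, apart from direction, flag, stage index and error bit, is then in a fixed state, and further inputs are ignored.
\end{description}
With a suitable tape alphabet, $M$ works within the $\ell$ cells and in time bounded by a polynomial in $\ell$. It only needs to know where the ends are, so $M$ and this polynomial are computable from $e$ independently of $h$. We compute $h>k_0$ such that the whole procedure takes fewer than $2^\ell$ rounds for all $\ell\ge h$. Unspecified transitions are completed in a fixed way compatible with (R1)--(R5). This defines $\Lim(e)$.

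A segment at the boundary between two stages is \emph{clean} if its work layer and head memory are as the cleaning leaves them. A clean segment is determined by its length, orientation, phase, registers and error bit.

\begin{lm}\label{lm:stage}
In an arbitrary configuration, let $I$ be a segment at the start of a stage.
\begin{enumerate}
\item The faces of the cells of $I$ throughout the stage depend only on the initial content of $I$.
\item At the end of the stage $I$ is clean, and its registers and error bit have undergone exactly the action in the table.
\end{enumerate}
\end{lm}
\begin{pf}
The first claim follows from (R2), (R3) and the fixed schedule of the exchange. A partner of $I$ is restarted at the same time as $I$, and so displays its source correctly. It remains to see that the test succeeds on a side exactly when $I$ has a partner there.

A partner passes the test. Conversely, suppose the test succeeds. The outer neighbor is then an end cell which a head leaves and later revisits. By Lemma~\ref{lm:seg} it belongs, from the beginning, to a segment $I'$ adjacent to $I$ and of opposite orientation. The returning head of $I'$ visits this cell at times $u$ and $u+2\ell$ and not in between. So $I'$ has length $\ell$ and started a round together with $I$. Its flag is raised at time $u$, so that round is the first of a stage. The stage indices agree, and hence so do the phases.\qed
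\end{pf}

\subsection{What the Limit Automaton Simulates}

\begin{thm}\label{thm:sim}
Let $E_n$ be a member of $L$. For every sufficiently large $\ell$ of $2$-adic valuation $n$, the CA $\bulk{E_n}{2,1}$ is both a sub-automaton and a quotient of $\bulk L{2\ell,P_\ell}$.
\end{thm}
\begin{pf}
Take $\ell\ge h+2$ with $B_\ell=E_n$. Cut an arbitrary configuration into the words $w_j$ lying on $[j\ell,(j+1)\ell)$. Call $w_j$ \emph{regular} if it is a segment of phase $0$ and orientation $(-1)^j$. Let $y_j$ be the value of $R_0$ if $w_j$ is regular, and $\#$ otherwise. The same indices are regular after $P_\ell$ steps, by Lemma~\ref{lm:seg}. The partners of a regular word are exactly its regular neighbors.

Apply Lemma~\ref{lm:stage} to four successive stages. In a regular word both checks succeed, and the word ends clean with $\code(f(y_{j-1},y_j,y_{j+1}))$ in both registers. If the word is not regular, or its error bit is $1$, then $y_j$ is and remains $\#$, in agreement with $f$. So $y$ evolves by $E_n$, which gives the quotient. The clean regular words with error bit $0$ and the same codeword in both registers give the sub-automaton.\qed
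\end{pf}

\begin{lm}\label{lm:screen}
A configuration of $L$ is screened if it contains a segment $I$ at the start of a stage which has no left partner or whose source has value $\#$.
\end{lm}
\begin{pf}
Either hypothesis holds again at the start of the next stage. For the second one, note that $c=\#$. After a write stage the source is unchanged, and after a check stage either the new source is $\code(\#)$ or the error bit is~$1$.

Take a second configuration which agrees with the given one on $I$, on the $\ell$ cells to its left, and on all cells to its right. It satisfies the same hypothesis. In both orbits, the results of the stages of $I$ are therefore independent of the cells to the left of $I$. The cells to the right of $I$ see only a face of $I$. By Lemma~\ref{lm:stage} and induction on stages, the two orbits agree on $I$ at every stage boundary and to the right of $I$ at all times.\qed
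\end{pf}

We can now prove the descent theorem.

\begin{thm}\label{thm:descent}
Let $W$ be a probe with $W\rel\bulk L{m,\tau,T,s}$. Then there is $\ell>k_0$ such that $\ell\mid m$, $\ell\mid s$, $P_\ell\mid T$ and
\[W\rel\bulk{B_\ell}{m/\ell,\,\tau,\,T/P_\ell,\,s/\ell}.\]
Consequently, if $L$ is universal, it has a member $E$ with $\mu(E)<\mu(L)$.
\end{thm}
\begin{pf}
Replacing $W$ by its mirror image if necessary, assume $\tau=1$. Let $\pi$ be a surjective morphism from $D\sub\bulk L{m,1,T,s}$ to $W$, bijective in the injective case. Let $X$ be the support of $D$ and $F=\sigma_s\circ G_L^T$, so that $F(X)\subseteq X$. Lemma~\ref{lm:screen} also holds with left and right exchanged, so we may assume that Lemma~\ref{lm:probe} applies as stated. Then in the orbit of any $x\in X$:
\begin{enumerate}
\item[(a)] no wall appears, and hence all cells are sound;
\item[(b)] every segment has a left partner;
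\item[(c)] no source has value $\#$ at the start of a stage, and hence the error bit of every segment is always $0$.
\end{enumerate}

\emph{All configurations of $X$ have the same segments.}
Suppose that no block in $S_D$ contains an end cell. By (a), all cells to the right of a head then carry arrows. Looking at the periodic configurations $\overline d$, for $d\in S_D$, we see that no block contains a head. So $G_L$ is the identity on $X$, contrary to Lemma~\ref{lm:probe}.

Thus some $d\in S_D$ contains an end cell. By (a) and periodicity, $\overline d$ contains segments arbitrarily far to the right. By (b) it is tiled by segments of a common length $\ell$ and a common phase, with alternating orientations. Now take $x\in X$ and replace all its blocks beyond some index by $d$. The new configuration is in $X$ and contains a segment of $\overline d$. By (b), to the left of this segment it has the same segment positions, orientations and phases as $\overline d$. The index was arbitrary, so this is true of $x$ everywhere. Applying this to $\sigma_m(\overline d)$ and $F(\overline d)$ gives $2\ell\mid m$, $2\ell\mid s$ and $P_\ell\mid T$.

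\emph{Decoding.}
Let $i$ be the index of the stage in progress at time $0$, and number the following stages $i+1,i+2,\dots$ For $j>i$, let $y^j(x)\in S_{B_\ell}^\ZZ$ be the sequence of source values at the start of stage $j$. By (c), every check in these stages succeeds. Lemma~\ref{lm:stage} therefore gives
\[y^{j+1}=G_{B_\ell}(y^j)\quad\text{if } j\equiv1\pmod 4,\qquad y^{j+1}=y^j\quad\text{otherwise.}\]
Put $\Psi(x)=y^{i+1}(x)$. Then
\begin{equation}\label{eq:psi}
\Psi\circ F=\sigma_{s/\ell}\circ G_{B_\ell}^{T/P_\ell}\circ\Psi .
\end{equation}
After stage $i+4$, all segments are clean and both registers have been overwritten with words determined by $\Psi(x)$. Hence $\Psi(x)$ determines $F^2(x)$.

\emph{The decoding acts block by block.}
By (R5), the source of stage $i+1$ cannot be written during stage $i$. So $\Psi(x)$ is read directly from these registers in $x$, and by (c) each of them contains exactly one~$1$. If block boundaries are segment boundaries, there is nothing more to prove.

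Otherwise every block boundary cuts a segment, always at the same place. For $d\in S_D$, let $\lambda(d)$ and $\rho(d)$ count the $1$s of this register in the first and last pieces of $d$. Blocks can be concatenated freely in $X$, so $\rho(d)+\lambda(d')=1$ for all $d,d'$. Thus $\rho$ and $\lambda$ are constant, and the $1$ of a cut segment is always on the same side of the cut. The block on that side determines the value of the segment, and we assign the segment to this block.

In both cases each block determines the values of its $m/\ell$ consecutive segments. By \eqref{eq:psi}, this defines a morphism $\psi$ from $D$ to $\bulk{B_\ell}{m/\ell,1,T/P_\ell,s/\ell}$.

\emph{Conclusion.}
If $\psi(d)=\psi(d')$, then $F^2(\overline d)=F^2(\overline{d'})$. Since $W$ fixes its uniform configurations, $\pi(d)=\pi(d')$. So $\pi$ induces a surjective morphism from the sub-automaton $\psi(D)$ to $W$, which is bijective if $\pi$ is. This proves the first claim.

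If $L$ is universal, then \eqref{eq:UV} gives $V^t\rel\bulk L\beta$ for some $t$ and some $\beta$ of width $k_0\mu(L)$. The first claim and \eqref{eq:UV} give $\mu(B_\ell)\le k_0\mu(L)/\ell<\mu(L)$. In particular $B_\ell$ has more than one state, so it is a member.\qed
\end{pf}

\section{Upper Bounds Below the Top}
\label{sec:top}

We now allow limit automata to have one another as members. A \emph{system} is a program $a$ computing a partial function of a \emph{node} $v\in\NN$ and an index $n\in\NN$. Its value, the $n$th \emph{demand} of $v$, is either a walled CA or a nonempty finite list of nodes. Draw an edge from $v$ to every node in one of its lists. A node is \emph{reachable} from $v$ if it is the end of a path, possibly empty, starting at $v$.

\begin{thm}\label{thm:system}
There is a total computable map sending a system $a$ and a node $v$ to a limit automaton $L_v$, with the following properties.
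\begin{enumerate}
\item The $n$th member of $L_v$ is $E$ if the $n$th demand of $v$ is the CA $E$, and is $L_{w_1}\times\dots\times L_{w_j}$ if this demand is $(w_1,\dots,w_j)$. Every member is below $L_v$ for both $\simu_i$ and $\simu_s$.
\item $L_v$ is universal if and only if some node reachable from $v$ has a demand of the first kind which is a universal CA.
\end{enumerate}
\end{thm}
\begin{pf}
The map $\Lim$ is total and computable. By Kleene's recursion theorem there is a total computable function $e(a,v)$ whose value is the following program: on input $n$, run $a$ on $(v,n)$, and output the result if it is a CA, or $\prod_r\Lim(e(a,w_r))$ if it is a list $(w_r)$. Put $L_v=\Lim(e(a,v))$. Theorem~\ref{thm:sim} gives the first claim, and with it the ``if'' part of the second.

We prove the converse by induction on $\mu(L_v)$. By Theorem~\ref{thm:descent}, some member of $L_v$ has smaller cost. If it comes from a demand of the first kind, we are done. Otherwise Lemma~\ref{lm:prod} gives an edge from $v$ to a node $w$ with $\mu(L_w)<\mu(L_v)$, and the induction hypothesis applies to $w$.\qed
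\end{pf}

\begin{thm}\label{thm:limit}
From an enumeration of a family $(A_n)$ of CA, one can compute a CA $L$ such that:
\begin{enumerate}
\item $A_n\simu_iL$ for every $n$;
\item $L\times L$ is equivalent to $L$ for all three simulations;
\item for each $\simu$ among $\simu_i$ and $\simu_m$, $L$ is $\simu$-universal if and only if some $A_n$ is.
\end{enumerate}
\end{thm}
\begin{pf}
Use a single node $0$, whose demands are the list $(0,0)$ and all the $A_n^+$. Take $L=L_0$, and apply Theorem~\ref{thm:system} and Lemma~\ref{lm:plus}.\qed
\end{pf}

By Lemma~\ref{lm:prod}, the choice $A_n=A^{\times n}$ recovers the limit product theorem of \cite{bulk2} and extends it to $\simu_i$. The enumerability hypothesis is optimal, because the set of CA below a given one is r.e.

\begin{cor}\label{cor:bounded}
For $\simu_i$ and for $\simu_m$, a set of CA has a non-universal upper bound if and only if it is contained in an r.e.\ set of non-universal CA.
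\end{cor}

\section{Additive Automata and Surjective Simulation}
\label{sec:add}

\subsection{Scales of Additive Automata}

For a prime $p$, let $K_p$ be the CA on $\FF_p$ with global map $G=\mathrm{Id}+\sigma_1$. Let $\Lambda(N)$ be the set of $l$ with $\binom Nl\not\equiv0\pmod p$. In characteristic $p$,
\begin{equation}\label{eq:frob}
(\sigma_s\circ G^t)^{np^k}=\sum_{l\in\Lambda(nt)}\binom{nt}{l}\,\sigma_{(ns+l)p^k}.
\end{equation}
For $\alpha=\langle m,\tau,t,s\rangle$ put
\[g_\alpha(v)=\frac{\tau(s+vt)}m,\qquad\Delta_\alpha=g_\alpha([0,1]),\qquad
\Sigma_\alpha(n)=\Bigl\{\frac{\tau(ns+l)}m:l\in\Lambda(nt)\Bigr\}.\]
The finite set $\Sigma_\alpha(n)$ lies in the interval $n\Delta_\alpha$ and contains both its endpoints.

\begin{lm}\label{lm:spread}
Let two configurations of $\bulk{K_p}\alpha$ differ exactly at cell $0$, and let $p^k\ge m$. After $np^k$ steps, they differ within distance $1$ of each point of $p^k\Sigma_\alpha(n)$, and nowhere else.
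\end{lm}
\begin{pf}
Apply \eqref{eq:frob} to their difference. The translates obtained have disjoint supports, so none of them cancels.\qed
\end{pf}

Write $p^\ZZ$ for the multiplicative group of integer powers of $p$.

\begin{lm}\label{lm:incl}
If $\Sigma_\alpha(n)\subseteq\Sigma_\beta(n)$ for all $n\geq1$, then $\Delta_\alpha=\Delta_\beta$ and the ratio of the widths of $\alpha$ and $\beta$ lies in $p^\ZZ$.
\end{lm}
\begin{pf}
Let $m,t$ be the width and time parameter of $\beta$, and $m',t'$ those of $\alpha$. Take $n=\lceil p^k/t\rceil$ with $k$ large, so that $nt=p^k+r$ with $0\le r<t$. From $(1+X)^{nt}=(1+X^{p^k})(1+X)^r$ we see that each point of $\Sigma_\beta(n)$ is within $t/m$ of an endpoint of $n\Delta_\beta$. This applies to the endpoints of $n\Delta_\alpha$. Dividing by $n$ and letting $k\to\infty$ gives $\Delta_\alpha=\Delta_\beta$, and so $t'/m'=t/m$.

It follows that each element of $\Lambda(nt')$ is within $t'$ of $0$ or of $nt'$. The largest power $p^j\le nt'$ belongs to $\Lambda(nt')$ by Lucas' theorem, so $nt'-p^j\le t'$ for large $k$. Hence $p^{k-j}$ tends to $t/t'=m/m'$. The set $p^\ZZ$ is closed in $(0,\infty)$, which concludes.\qed
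\end{pf}

The next lemma exploits the fact that a quotient map is defined on all blocks, so that it can also be applied to blocks which are not aligned.

\begin{lm}\label{lm:count}
Suppose $\bulk{K_p}{\alpha_j}\quo\bulk B\beta$ for $1\le j\le J$, where the widths $m_j$ of the $\alpha_j$ lie in distinct cosets of $p^\ZZ$. Then $p^J\le|S_B|$.
\end{lm}
\begin{pf}
Taking mirror images if necessary, assume $\beta=\langle m,1,T,s\rangle$. Put $F=\sigma_s\circ G_B^T$ and $\Sigma_j=\Sigma_{\alpha_j}$. Fix $N\ge1$.

Call a point of $\Sigma_j(n)$ \emph{private} if it lies in no other $\Sigma_{j'}(n)$. We first find an $n$ for which each $\Sigma_j(n)$ has at least $p^2Nm_j$ private points. Given $n,n'$, for large $k$ we have
\[\Sigma_j(n+p^kn')=\Sigma_j(n)+p^k\Sigma_j(n'),\]
and a point of one of these sets determines its two summands independently of $j$. By Lemma~\ref{lm:incl}, for each ordered pair $j\ne j'$ there is $n_{jj'}$ with $\Sigma_j(n_{jj'})\not\subseteq\Sigma_{j'}(n_{jj'})$. Combine all the $n_{jj'}$ by the displayed formula. For a given $j$, choosing the summand indexed by $jj'$ outside $\Sigma_{j'}(n_{jj'})$, for each $j'$, produces a private point. Each further combination with $n'=1$ at least doubles the number of private points. This gives the required $n$.

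Let $\phi_{j,r}:S_B^m\to\FF_p$, for $0\le r<m_j$, be the coordinates of the $j$th quotient map. None of them is constant. Define
\[\Phi_{j,r}(x,z)=\bigl(\phi_{j,r}(x_{[mz+i,\,mz+i+m)})\bigr)_{0\le i<N}\in\FF_p^N.\]
This vector depends on a window of $N+m-1$ cells of $x$. Its possible values affinely span $\FF_p^N$. Indeed, in a nontrivial linear combination of its coordinates, the rightmost cell on which the last term depends affects no other term, so the combination is not constant. Consequently the sums of $pN$ such values cover $\FF_p^N$: choose an affine basis $y_0,\dots,y_N$ among the values, and for each $i\geq1$ let $p$ summands range over $\{y_0,y_i\}$.

Since $F$ commutes with $\sigma_1$, we can apply the quotient map to every translate of $x$. By \eqref{eq:frob},
\[\Phi_{j,0}\bigl(F^{np^k}(x),0\bigr)=\sum_{\xi\in\Sigma_j(n)}c_{j,\xi}\,\Phi_{j,r_{j,\xi}}(x,z_{j,\xi}),\]
where $c_{j,\xi}\ne0$ and $|z_{j,\xi}+p^k\xi|<1$. For large $k$, the windows attached to different points $\xi$ are disjoint. So the windows of private points can be filled independently, and each affects only one of these $J$ sums. For each $j$, at least $pN$ private points share the same pair $(c_{j,\xi},r_{j,\xi})$. The $J$ sums therefore take jointly all $p^{JN}$ values. They are determined by $N+m-1$ cells of $F^{np^k}(x)$, so $p^{JN}\le|S_B|^{N+m-1}$. Let $N\to\infty$.\qed
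\end{pf}

\subsection{Failure of the Limit Product}

\begin{thm}\label{thm:nolimit}
The Cartesian powers of $A=K_2\times K_3$ have no upper bound for $\simu_s$.
\end{thm}
\begin{pf}
Suppose $\bulk{(A^{\times n})}{\alpha_n}\quo\bulk B{\beta_n}$ for all $n$, and let $\lambda_n$ be the width of $\beta_n$ divided by that of $\alpha_n$. Counting states gives $6^n\le|S_B|^{\lambda_n}$, so the $\lambda_n$ take infinitely many values. A coset of $2^\ZZ$ and a coset of $3^\ZZ$ share at most one element. Hence, for $p=2$ or $p=3$, the $\lambda_n$ meet infinitely many cosets of $p^\ZZ$. Choose $J$ of them in distinct cosets, with $p^J>|S_B|$.

By \eqref{eq:comp}, any transform $\langle m,\tau,t,s\rangle$ can be composed into $\langle m_0,t_0\rangle$ whenever $m\mid m_0$ and $mt\mid t_0$. Applying a further transform to both sides of each of the $J$ relations, we can thus make the $\beta_n$ equal without changing the $\lambda_n$. Projecting onto one component $K_p$ now contradicts Lemma~\ref{lm:count}.\qed
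\end{pf}

\subsection{Rigidity}

Given a CA $A$, choose primes $q>|S_A|$ and $p>q|S_A|$. Put
\[\widehat A=A\times K'\times K,\qquad\text{where } K'=\bulk{K_q}{1,1,1,2}\text{ and } K=K_p.\]

\begin{thm}\label{thm:rigid}
Let $H$ have a persistent state. If $\bulk{\widehat A}\alpha\quo\bulk{\widehat A}\beta\times\bulk H\delta$, then $\alpha=\beta$.
\end{thm}
\begin{pf}
Let $\pi$ and $\pi'$ be the components of the quotient map with values in $\bulk K\alpha$ and $\bulk{K'}\alpha$. Their argument has four components, coming from $A$, $K'$, $K$ and $H$. We examine on which of these they depend.

Neither depends on $H$. Otherwise, put the $H$-component in the persistent state outside cell $0$, and change it at cell $0$ so as to change the image. The two orbits always differ within at most two adjacent cells. By Lemma~\ref{lm:spread}, their images eventually differ at cells arbitrarily far apart, which is impossible.

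The map $\pi$ depends on $K$, for otherwise $\bulk K\alpha\quo\bulk{(A\times K')}\beta$ and Lemma~\ref{lm:count} gives $p\le q|S_A|$. Change the $K$-component at cell $0$ so as to change $\pi$, and apply Lemma~\ref{lm:spread} to both sides. For large $k$, each point of $p^k\Sigma_\alpha(n)$ is within distance $2$ of $p^k\Sigma_\beta(n)$. So $\Sigma_\alpha(n)\subseteq\Sigma_\beta(n)$ for all $n$. By Lemma~\ref{lm:incl}, $g_\alpha([0,1])=g_\beta([0,1])$ and the ratio of the widths is in $p^\ZZ$.

By \eqref{eq:comp}, $\bulk{K'}\alpha$ is a transform of $K_q$ with the same width as $\alpha$ and with interval $g_\alpha([2,3])$. This interval is disjoint from $\Delta_\alpha=\Delta_\beta$. After $N$ steps, a change in the $K$-component at cell $0$ is confined within distance $1$ of $N\Delta_\beta$. By Lemma~\ref{lm:spread} for $q$, the map $\pi'$ cannot depend on $K$. It must then depend on $K'$, by Lemma~\ref{lm:count} and $q>|S_A|$. As before, $g_\alpha([2,3])=g_\beta([2,3])$ and the ratio of the widths is in $q^\ZZ$.

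The widths are therefore equal. The affine maps $g_\alpha$ and $g_\beta$ agree at $1/2$ and at $5/2$, so they are equal too. Hence $\alpha=\beta$.\qed
\end{pf}

\section{Induced Orders}
\label{sec:io}

The two constructions below share one principle. The demands of a system provide the simulations we want. Meanwhile the system searches for an unwanted simulation among its own automata, and answers it in a way that would contradict Theorem~\ref{thm:system}. The recursion theorem allows such a definition, because $L_v$ is a total computable function of the system and of $v$.

\subsection{Enumerable Quasi-Orders}

\begin{thm}\label{thm:re}
Let $\simu$ be $\simu_i$ or $\simu_m$, let $A$ be a CA which is not $\simu$-universal, and let $\le$ be an r.e.\ quasi-order on $\NN$. There is a computable sequence $(L_v)$ of CA, none of them $\simu$-universal, such that $A\simu_iL_v$ and
\[v\le w\ \Longrightarrow\ \bigl(L_v\simu_iL_w\text{ and }L_v\simu_sL_w\bigr),\qquad L_v\simu L_w\ \Longrightarrow\ v\le w.\]
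When $\simu$ is $\simu_m$, this sequence embeds $\le$ in all three quasi-orders at once.
\end{thm}
\begin{pf}
Every node has $A^+$ as its demand number $0$. The other demands are issued by a process which enumerates in parallel the relation $\le$ and the true statements $L_v\simu L_w$.
\begin{itemize}
\item When $v\le w$ appears, it gives $w$ the demand $(v)$.
\item When $L_v\simu L_w$ appears and $v$ is not reachable from $w$ along the finitely many edges issued so far, it gives $v$ the demand $U^+$ and stops forever.
\end{itemize}
Suppose the second event occurs. Then $L_v$ is universal, and so is $L_w$. No edge is added afterwards, so $A^+$ is the only CA demanded by the nodes reachable from $w$. This contradicts Theorem~\ref{thm:system} and Lemma~\ref{lm:plus}.

The second event thus never occurs. So every pair $v\le w$ produces its demand, and no $L_v$ is universal. Finally, a true statement $L_v\simu L_w$ eventually appears. At that time $v$ is reachable from $w$, whence $v\le w$.\qed
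\end{pf}

\subsection{Above an Arbitrary Automaton for Surjective Simulation}

For $\simu_s$ we cannot replace $A$ by $A^+$, since $A\simu_sA^+$ may fail. We keep $A$ as a Cartesian component instead, and this requires all simulations to take place at compatible scales. Let $\mathfrak B$ be the Boolean algebra of clopen subsets of $\{0,1\}^\NN$, and let $[w]$ be the cylinder of a finite word $w$.

\begin{thm}\label{thm:surj}
For every CA $A$ there is a computable family $(C_Y)_{Y\in\mathfrak B}$ such that $A\simu_sC_Y$, and $C_Y\simu_sC_Z$ if and only if $Y\subseteq Z$.
\end{thm}
\begin{pf}
Take the finite binary words as nodes, and let demand number $0$ of $w$ be the list $(w0,w1)$. Whatever the other demands are, Theorem~\ref{thm:sim} gives for each $d$ an odd $\ell_d$ such that
\begin{equation}\label{eq:tree}
\bulk{(L_{w0}\times L_{w1})}{2,1}\quo\bulk{L_w}{2\ell_d,P_{\ell_d}}\qquad\text{for all $w$ of length $d$.}
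\end{equation}
Such an $\ell_d$ can be found by search. Put $m_d=\prod_{j<d}\ell_j$ and $t_d=\prod_{j<d}P_{\ell_j}$. For $d\ge|w|$ let
\[L_w[d]=\bulk{L_w}{2m_d/m_{|w|},\ t_d/t_{|w|}}.\]
Then \eqref{eq:tree} gives $L_{w0}[d]\times L_{w1}[d]\quo L_w[d]$ for all $d>|w|$.

A clopen set $Y$ is the disjoint union of its finitely many maximal cylinders. For $d$ at least the length of each of their words, let $H_Y[d]$ be the product of the corresponding $L_w[d]$; the empty product is the one-state CA. Each $H_Y[d]$ has a persistent state. Put
\[C_Y[d]=\bulk{\widehat A}{2m_d,t_d}\times H_Y[d],\]
and let $C_Y$ be $C_Y[d]$ for the least admissible $d$. All the $C_Y[d]$ are transforms of $C_Y$, and $A\simu_sC_Y$.

If $Y\subseteq Z$, the maximal cylinders of $Y$ are obtained from those of $Z$ by repeatedly splitting cylinders in two and discarding some. So $H_Y[d]\quo H_Z[d]$ for large $d$, and $C_Y\simu_sC_Z$.

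We now complete the definition of the system. It searches for $Y\not\subseteq Z$ with $C_Y\simu_sC_Z$. For the first pair found, it picks $w$ with $[w]\subseteq Y\setminus Z$ and gives $w$ the additional demand $U^+$. There is no other demand.

Suppose the search succeeds. By Theorem~\ref{thm:system}, $L_v$ is $\simu_m$-universal exactly when $v$ is a prefix of $w$. So the $H_Y[d]$ are $\simu_m$-universal, and by Lemma~\ref{lm:prod} the $H_Z[d]$ are not. By \eqref{eq:comp}, the simulation found has the form
\[\bulk{\widehat A}\alpha\times\bulk{H_Y[d]}{\delta}\ \quo\ \bulk{\widehat A}\beta\times\bulk{H_Z[d']}{\delta'}.\]
Theorem~\ref{thm:rigid} gives $\alpha=\beta$. Lemma~\ref{lm:cancel} then shows that $H_Z[d']$ is $\simu_m$-universal, a contradiction. So no such pair exists.\qed
\end{pf}

\subsection{All Countable Orders}

\begin{thm}\label{thm:main}
Let $\simu$ be any of $\simu_i$, $\simu_s$ and $\simu_m$, and let $A$ be a CA which is not $\simu$-universal. Every countable partial order is induced by $\simu$ on a set of non-universal CA above $A$. For $\simu_s$ this holds for every $A$.
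\end{thm}
\begin{pf}
A countable partial order embeds, through its principal ideals, in a countable Boolean algebra of sets. Every countable Boolean algebra embeds in the countable atomless one, which is $\mathfrak B$. So it suffices to embed the decidable order $(\mathfrak B,\subseteq)$. Theorem~\ref{thm:re} does this for $\simu_i$ and $\simu_m$. For $\simu_s$, use Theorem~\ref{thm:surj} and keep only the sets $Y\subseteq[0]$. They form a copy of $\mathfrak B$, and none of the corresponding $C_Y$ simulates $C_{[1]}$.\qed
\end{pf}

\begin{cor}
Each of the three quasi-orders contains a chain isomorphic to $(\mathbb Q,\le)$, and increasing and decreasing chains of every countable ordinal length.
\end{cor}

There are only countably many CA up to isomorphism, so Theorem~\ref{thm:main} describes the induced orders completely.

\section{Summary of Results}

The table below collects the answers for the three simulations.

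\begin{center}
\small
\begin{tabular}{p{6.3cm}cccl}
 & $\simu_i$ & $\simu_m$ & $\simu_s$ & Theorems\\\hline
The Cartesian powers of a non-universal CA have a non-universal upper bound & yes & yes \cite{bulk2} & no & \ref{thm:limit}, \ref{thm:nolimit}\\[2pt]
Every r.e.\ family of non-universal CA has a non-universal upper bound & yes & yes & no & \ref{thm:limit}, \ref{thm:nolimit}\\[2pt]
Every r.e.\ quasi-order embeds computably & yes & yes & yes & \ref{thm:re}\\[2pt]
Every countable order embeds above every non-universal CA & yes & yes & yes & \ref{thm:main}
\end{tabular}
\end{center}

Our embeddings do not control the other CA lying between those we construct, and they leave the following question untouched.

\begin{openpb}
Which countable orders occur as intervals of the three quasi-orders? Is some nontrivial interval dense?
\end{openpb}

\end{document}
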